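\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\numberwithin{equation}{section}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\bi}{{\boldsymbol{i}}}
\newcommand{\bj}{{\boldsymbol{j}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\DIM}{\operatorname{dim}_q}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Si}{\mathfrak{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Par}{\mathscr{P}}
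\newcommand{\Rm}{\mathsf{R}}
\newcommand{\umu}{{\underline{\mu}}}
\newcommand{\ula}{{\underline{\lambda}}}
\newcommand{\uth}{{\underline{\theta}}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\De}{\Delta}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Stratifying affine KLR algebras by idempotent ideals]{{\bf Stratifying affine KLR algebras by idempotent ideals}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C08, 17B67, 16G99}

\begin{abstract}
We give a short proof of the theorem of Kleshchev and Muth that KLR algebras of affine $ADE$ types are properly stratified, with standard modules that are compatible with reduction modulo $p$. The stratification is read off from a chain of idempotent ideals, in every characteristic and without computing any $\Ext$ groups.
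\end{abstract}

\maketitle

\section{Introduction}

Standard modules over the Khovanov-Lauda-Rouquier (KLR) algebras $R_\theta$ of \cite{KL1,KL2,Ro} are the counterparts of PBW monomials. In finite types, projective modules were shown to have standard filtrations by geometric methods in \cite{Kato} and by homological methods in \cite{BKM}; a related chain of ideals is constructed in \cite{KLo}. In affine types, irreducible modules were classified through standard modules in \cite{Kcusp,TW}.

For untwisted affine $ADE$ types, McNamara \cite{McN} proved that $R_\theta$ is properly stratified in characteristic zero. Kleshchev and Muth \cite[Theorem 3]{KM} extended this to characteristic $p>\min_i n_i$, where $\theta=\sum n_i\al_i$, and showed that the standard and proper standard modules are then reductions modulo $p$ of those in characteristic zero. Their proof rests on \cite{McN}, on imaginary Howe duality, and on an $\Ext$-vanishing theorem obtained from minimal pairs and a growth estimate. Murata \cite{Mu1} has since established the stratification for all affine types and all fields. He uses determinantial modules and their $R$-matrices, the categorification of highest weight modules, and a comparison of the $\Ext$ form with the bilinear form on the quantum group. A geometric proof for type $A_1^{(1)}$ in any characteristic is given in \cite{MM}.

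The purpose of this paper is to give a direct proof of all of \cite[Theorem 3]{KM}. The idea is as follows. A Kostant partition $\xi$ of $\theta$ determines an idempotent $1_\xi\in R_\theta$, a parabolic subalgebra $R_\xi$, and its semicuspidal quotient $C_\xi$. The idempotents generate a chain of ideals, and the layer belonging to $\xi$ is a quotient of
$$
R_\theta1_\xi\otimes_{R_\xi}C_\xi\otimes_{R_\xi}1_\xi R_\theta .
$$
By convexity, the kernel is annihilated by $1_\xi$. On the other hand, the $R$-matrix on $\Ind_\xi C_\xi$ is injective, and this forces $1_\xi$ to act non-trivially on every non-zero submodule. So the kernel is zero. We never need to know what $C_\xi$ looks like, and real and imaginary roots are treated alike.

The paper is arranged as follows. Sections~\ref{SStrat}--\ref{SKLR} contain definitions and preliminaries. The only results on KLR algebras which we take from the literature are the foundational Theorem~\ref{TKL} and the identities for intertwiners in Lemma~\ref{LR}. Section~\ref{SSemi} gives a quick proof of the known classification of irreducible modules by the set $\Pi(\theta)$ of root partitions. The argument sketched above is carried out in Section~\ref{SMain}, and yields:

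\vspace{2mm}
\noindent{\bf Theorem 1.}
{\em For every field, every convex preorder and every $\theta\in Q_+$, the algebra $R_\theta$ is properly stratified. Its standard and proper standard modules are the induced modules $\De(\pi)$ and $\bar\De(\pi)$ of \eqref{EStand}.}
\vspace{2mm}

In Section~\ref{SRed} we compare the fields $K=\Q_p$ and $F=\mathbb F_p$. The chain of ideals shows that the semicuspidal algebras are free over $\Z$, as conjectured (over $\Z_p$) in \cite[\S7.2]{KM}. We then prove:

\vspace{2mm}
\noindent{\bf Theorem 2.}
{\em Let $\theta=\sum_{i\in I}n_i\al_i$ and $p>\min\{n_i\mid i\in I\}$. For every $\pi\in\Pi(\theta)$, the modules $\De(\pi)_F$ and $\bar\De(\pi)_F$ are reductions modulo $p$ of $\De(\pi)_K$ and $\bar\De(\pi)_K$, respectively. In particular, their formal characters are the same over $F$ and over $K$.}
\vspace{2mm}

Theorems 1 and 2 together contain \cite[Theorem 3]{KM}. Imaginary Howe duality \cite[Theorem 1]{KM} is neither used nor reproved.

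What we offer is the proof, not the statements, and several of its ingredients are borrowed. Chains of stratifying ideals go back to \cite{CPS}. The $R$-matrices and spectral parameters are those of \cite{KKK}, and injectivity of $R$-matrices is already a key tool in \cite{Mu1}. We have not seen it applied to the semicuspidal algebras themselves so as to compute the layers of the chain, which is the step that removes the homological algebra. In Section~\ref{SRed}, the description of the minuscule modules is that of \cite{McN,KM}, and the symmetric group action is the imaginary Schur-Weyl duality of \cite{KMSW} (see \cite{Mu2} for a deformation). We prove what we need of both.

\section{Stratification}\label{SStrat}

Let $k$ be a field of characteristic $p\geq0$. Algebras and modules are $\Z$-graded, and modules are finitely generated, apart from those with spectral parameters in \S\ref{SSSW}. The degree shift is denoted $q$, and $\simeq$ means isomorphism up to a shift. The spaces $\Hom$ and $\End$ include homomorphisms of all degrees. A composition factor is an irreducible subquotient.

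Let $H$ be a Noetherian algebra which is {\em Laurentian} (its graded components are finite dimensional and vanish in very negative degrees) and {\em Schurian} (its irreducible modules have endomorphism algebra $k$). Up to $\simeq$ there are finitely many irreducible modules $L(\pi)$, $\pi\in\Pi$. They are finite dimensional and have projective covers $P(\pi)$.

Suppose we are given a surjection $\rho$ from $\Pi$ to a poset $\Xi$. Write $\si\leq\pi$ if $\rho(\si)\leq\rho(\pi)$, and $\si<\pi$ if $\rho(\si)<\rho(\pi)$. The {\em standard module} $\De(\pi)=P(\pi)/K(\pi)$ is the largest quotient of $P(\pi)$ having only composition factors $L(\si)$ with $\si\leq\pi$. The {\em proper standard module} $\bar\De(\pi)$ is the largest quotient of $P(\pi)$ whose radical has only composition factors $L(\si)$ with $\si<\pi$. For $\xi\in\Xi$ put $\De(\xi):=\bigoplus_{\rho(\pi)=\xi}\De(\pi)$ and $B_\xi:=\End_H(\De(\xi))^\op$.

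\begin{Definition}[\cite{Kaff,KM}]
We call $H$ {\em properly stratified} if:
\begin{enumerate}
\item[{\tt (Filt)}] each $K(\pi)$ has a finite filtration whose subquotients are shifts of modules $\De(\si)$ with $\si>\pi$;
\item[{\tt (Flat)}] each $\De(\xi)$ is a finitely generated flat right $B_\xi$-module.
\end{enumerate}
\end{Definition}

\section{Lie theoretic preliminaries}\label{SLie}

\subsection{Affine root system}
Let $(c_{ij})_{i,j\in I}$, $I=\{0,1,\dots,l\}$, be a Cartan matrix of untwisted affine $ADE$ type, and $\g$ the corresponding Lie algebra over $\Q$, see \cite{Kac}. We have the simple roots $\al_i$, the monoid $Q_+$ which they generate, the height function $\height$, the positive roots $\Phi_+$, the null root $\de$, and the positive semidefinite form $(\al_i,\al_j)=c_{ij}$ with radical $\Z\de$. The set $\Psi$ of indivisible positive roots consists of $\de$ and the real positive roots. We write $\eta\mapsto\bar\eta$ for the projection along $\de$, which maps the real roots onto the finite root system $\Phi'$. Let $U$ be the enveloping algebra of the positive part of $\g$, with Chevalley generators $e_i$, and $U_\Z$ the subring generated by their divided powers.

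\subsection{Convex preorders}
We fix a {\em convex preorder} $\preceq$. This is a total preorder on $\Phi_+$ in which two roots are equivalent exactly when they are proportional, and such that $\be\preceq\be+\ga\preceq\ga$ whenever $\be\preceq\ga$ and $\be+\ga$ is a root. Below, `root' means positive root unless $\Phi'$ is mentioned, and sums of roots may be empty. The next lemma is well known, cf.\ \cite{Kcusp,McN}.

\begin{Lemma}\label{LCone}
Let $\al\in\Psi$. If a sum of roots $\succeq\al$ equals a sum of roots $\preceq\al$, then all roots in both sums are multiples of $\al$.
\end{Lemma}

\begin{proof}
Split the multiples of $\al$ into copies of $\al$, and cancel until $\al$ is left on at most one side. It then suffices to show that if $\Phi_+=A\sqcup B$ with $a\prec b$ for all $a\in A$, $b\in B$, there is no equality $\eta=\sum a_r=\sum b_s\neq0$ with $a_r\in A$, $b_s\in B$. By convexity, a root which is the sum of two elements of $A$ lies in $A$, and likewise for $B$. Take a counterexample of minimal height, and then with as few summands as possible.

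If $(\eta,\eta)>0$, then $(a_r,b_s)>0$ for some $r,s$, so one of $\pm(b_s-a_r)$ is a root, say $b_s-a_r$. It lies in $B$, because $b_s\notin A$. Subtracting $a_r$ from both sides gives a counterexample of smaller height. If $(\eta,\eta)=0$, then $\eta$ is an imaginary root, say $\eta\in B$. Then $a_1$ is real and $(a_1,\eta)=0$, so $(a_1,a_r)<0$ for some $r$. Now $a_1+a_r$ is a root in $A$, and we have reduced the number of summands.
\end{proof}

\subsection{Kostant partitions}
A {\em Kostant partition} of $\theta\in Q_+$ is a family $\xi=(x_\be)_{\be\in\Psi}$ of non-negative integers with $\sum x_\be\be=\theta$. Listing the non-zero entries, we write $\xi=(\be_1^{x_1},\dots,\be_r^{x_r})$ with $\be_1\succ\dots\succ\be_r$, and call $x_1\be_1,\dots,x_r\be_r$ the {\em blocks} of $\xi$. The set $\Xi(\theta)$ of Kostant partitions has the {\em bilexicographic order}: for distinct $\zeta=(z_\be)$ and $\xi=(x_\be)$, we have $\zeta<\xi$ if $z_\be<x_\be$ both for the largest and for the smallest $\be$ with $z_\be\neq x_\be$.

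Fix a basis of each root space, and order all these vectors so that their roots decrease weakly. The ordered monomials form a PBW basis of $U$. Each monomial has a {\em type} $\xi$, where $x_\be\be$ is the total weight of those factors whose roots are multiples of $\be$. Let $\Par_n$ be the set of $l$-multipartitions of $n$. Real root spaces have dimension $1$ and imaginary ones have dimension $l$, so
\begin{equation}\label{EPBW}
\dim U_\theta=\sum_{\xi\in\Xi(\theta)}|\Par_{x_\de}|.
\end{equation}

\section{KLR algebras}\label{SKLR}

\subsection{Presentation}
Put $Q_{ii}=0$, and for $i\neq j$ fix signs so that
$$
Q_{ij}(u,v)=Q_{ji}(v,u)=\pm(u-v)^{-c_{ij}}.
$$
This includes the choices made in \cite{KM}. Let $\theta\in Q_+$ have height $n$, and let $I^\theta$ be the set of words $\bi=i_1\cdots i_n$ of {\em weight} $\al_{i_1}+\dots+\al_{i_n}=\theta$. The group $\Si_n$, with simple transpositions $s_r$, permutes the places. Over any commutative ring, the algebra $R_\theta$ is generated by orthogonal idempotents $1_\bi$ ($\bi\in I^\theta$) with sum $1$, elements $y_1,\dots,y_n$ commuting with each other and with the $1_\bi$, and elements $\psi_1,\dots,\psi_{n-1}$, subject to
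\begin{gather*}
\psi_r1_\bi=1_{s_r\bi}\psi_r,\qquad
\psi_r^21_\bi=Q_{i_ri_{r+1}}(y_r,y_{r+1})1_\bi,\qquad
\psi_r\psi_t=\psi_t\psi_r\quad(|r-t|>1),\\
(y_t\psi_r-\psi_ry_{s_r(t)})1_\bi=\de_{i_r,i_{r+1}}(\de_{t,r+1}-\de_{t,r})1_\bi,\\
(\psi_{r+1}\psi_r\psi_{r+1}-\psi_r\psi_{r+1}\psi_r)1_\bi
=\de_{i_r,i_{r+2}}\frac{Q_{i_ri_{r+1}}(y_{r+2},y_{r+1})-Q_{i_ri_{r+1}}(y_r,y_{r+1})}{y_{r+2}-y_r}1_\bi .
\end{gather*}
The degrees of $1_\bi$, $y_r$ and $\psi_r1_\bi$ are $0$, $2$ and $-c_{i_ri_{r+1}}$.

The relations have two evident symmetries. There is an anti-automorphism fixing the generators. There is also, for an indeterminate $z$, the {\em translation} homomorphism $R_\theta\to R_\theta[z]$, which sends each $y_r$ to $y_r+z$ and fixes the other generators.

\subsection{Basic representation theory}
The {\em words} of a module $V$ are the $\bi$ with $1_\bi V\neq0$, and its {\em formal character} is $\sum_\bi(\DIM1_\bi V)\,\bi$. Define $\psi_w$ for each $w\in\Si_n$ using a fixed reduced expression. The following results are due to Khovanov-Lauda \cite{KL1,KL2} and Rouquier \cite{Ro}. Part (iii) is the categorification theorem at $q=1$; see \cite[\S1.2]{KKK} for its statement with general $Q_{ij}$.

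\begin{Theorem}\label{TKL}
\begin{enumerate}
\item[{\rm(i)}] Over any commutative ring, the elements $\psi_wy_1^{m_1}\cdots y_n^{m_n}1_\bi$ form a basis of $R_\theta$.
\item[{\rm(ii)}] Over $k$, the algebra $R_\theta$ is Noetherian, Laurentian and Schurian. Each irreducible module has a unique shift whose formal character is invariant under $q\mapsto q^{-1}$.
\item[{\rm(iii)}] For a finite dimensional module $V$, the rule $e_{i_1}\cdots e_{i_n}\mapsto\dim1_\bi V$ defines a linear functional $\chi_V$ on $U_\theta$. The functionals $\chi_L$, with $L$ irreducible up to $\simeq$, form a basis of the lattice dual to $U_{\Z,\theta}$.
\end{enumerate}
\end{Theorem}

Irreducible modules are always normalized as in (ii). We filter $R_\theta$ by the length of $w$ in (i). By the relations, modulo shorter terms the $\psi_r$ permute the $y_t$, satisfy the braid relations, and square to zero.

\subsection{Induction and restriction}
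Let $\uth=(\theta_1,\dots,\theta_r)$ have sum $\theta$. Let $I^\uth$ be the set of concatenations of words of weights $\theta_1,\dots,\theta_r$, so that the places $1,\dots,n$ are divided into $r$ blocks. Put $1_\uth:=\sum_{\bi\in I^\uth}1_\bi$. The algebra $R_\uth:=R_{\theta_1}\otimes\dots\otimes R_{\theta_r}$ embeds in $R_\theta$, with identity $1_\uth$. The functor $\Ind_\uth:=R_\theta1_\uth\otimes_{R_\uth}-$ is left adjoint to the restriction $V\mapsto1_\uth V$. We write $V_1\circ\dots\circ V_r$ for $\Ind_\uth(V_1\boxtimes\dots\boxtimes V_r)$.

A {\em shuffle} is a permutation which is increasing on each block; these are the shortest coset representatives for the parabolic subgroup of $\Si_n$. Theorem~\ref{TKL}(i) shows that $R_\theta1_\uth$ is a finitely generated projective right $R_\uth$-module, and that
\begin{equation}\label{EInd}
\Ind_\uth W=\bigoplus_{w\ \text{shuffle}}\psi_w\otimes W,
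\qquad 1_\bi(\psi_w\otimes v)=\psi_w\otimes1_{w^{-1}\bi}v .
\end{equation}
The anti-automorphism gives the same statements with left and right exchanged. The next lemma is a weak form of \cite[Theorem 2.2]{LV}.

\begin{Lemma}\label{LSoc}
If $X$ is a non-zero submodule of $V_r\circ\dots\circ V_1$, where $V_a$ is an $R_{\theta_a}$-module, then $1_{\theta_1,\dots,\theta_r}X\neq0$.
\end{Lemma}

\begin{proof}
Let $w_0$ be the longest shuffle for $(\theta_r,\dots,\theta_1)$; it reverses the order of the blocks. Take $0\neq v=\sum\psi_w\otimes v_w\in X$, and choose $u$ of maximal length with $v_u\neq0$. We can write $w_0=xu$ with $\ell(w_0)=\ell(x)+\ell(u)$. Modulo shorter terms, $\psi_xv$ is the sum of those $\psi_{xw}\otimes v_w$ for which $\ell(xw)=\ell(w_0)$. Since $w_0$ is the unique shortest element of its coset, the $w_0$-component of $\psi_xv$ in \eqref{EInd} is $v_u\neq0$. The idempotent $1_{\theta_1,\dots,\theta_r}$ preserves each summand in \eqref{EInd} and is the identity on this one.
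\end{proof}

\subsection{$R$-matrices}
The {\em intertwiners} are defined by $\varphi_r1_\bi=(\psi_r(y_r-y_{r+1})+1)1_\bi$ if $i_r=i_{r+1}$, and $\varphi_r1_\bi=\psi_r1_\bi$ otherwise.

\begin{Lemma}[{\cite[\S1.3.1]{KKK}}]\label{LR}
The $\varphi_r$ satisfy the braid relations, so $\varphi_w$ is well defined. With $w_0$ as in the last proof, there is a natural homogeneous homomorphism
$$
\Rm:V_1\circ\dots\circ V_r\to V_r\circ\dots\circ V_1,\qquad
v_1\otimes\dots\otimes v_r\mapsto\varphi_{w_0}(v_r\otimes\dots\otimes v_1).
$$
For $r=2$ these maps satisfy the Yang-Baxter equation. The composite of $\Rm$ with the analogous map in the opposite direction is $\psi_w\otimes v\mapsto\psi_w\otimes gv$, where
$$
g:=\sum_{\bi\in I^\uth}\ \prod Q_{i_ai_b}(y_a,y_b)1_\bi ,
$$
the product being over the places $a<b$ in different blocks with $i_a\neq i_b$.
\end{Lemma}

\section{Semicuspidal modules}\label{SSemi}

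The results of this section are contained in \cite{Kcusp}, see also \cite{TW,McN}.

\subsection{Semicuspidal algebras}
Let $\al\in\Psi$. Call a word of weight $n\al$ {\em admissible} if the weight of each prefix is a sum of roots $\preceq\al$, and the weight of each suffix is a sum of roots $\succeq\al$. An $R_{n\al}$-module is {\em semicuspidal} if all its words are admissible. These are the modules over the {\em semicuspidal algebra}
$$
C_{n\al}:=R_{n\al}\big/\big(1_\bi\mid \bi\ \text{is not admissible}\big).
$$
For $\xi=(\be_1^{x_1},\dots,\be_r^{x_r})\in\Xi(\theta)$, the symbols $I^\xi$, $1_\xi$, $R_\xi$, $\Ind_\xi$ refer to the sequence of blocks of $\xi$. Put $C_\xi:=C_{x_1\be_1}\otimes\dots\otimes C_{x_r\be_r}$, a quotient of $R_\xi$.

\begin{Lemma}\label{LShuffle}
Let $\xi,\zeta\in\Xi(\theta)$ and let $W$ be a $C_\xi$-module. Then $1_\xi\Ind_\xi W=W$, and $1_\zeta\Ind_\xi W=0$ unless $\zeta\leq\xi$. The same holds for right modules.
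\end{Lemma}

\begin{proof}
Let $\bi\in I^\xi$ be a concatenation of admissible words $\bi^\be\in I^{x_\be\be}$, and $w$ a shuffle with $w\bi\in I^\zeta$. By \eqref{EInd}, we must show that $\zeta\leq\xi$, and that $w=1$ if $\zeta=\xi$. Let $\al$ be the largest root with $x_\al+z_\al>0$. The prefix of $w\bi$ of weight $z_\al\al$ is made up of prefixes of the words $\bi^\be$. The weight of a prefix of $\bi^\be$ is a sum of roots $\preceq\be$, so by Lemma~\ref{LCone} only $\bi^\al$ contributes. Hence $z_\al\leq x_\al$. In case of equality $w$ fixes the first block pointwise, and we delete that block and repeat. Thus either $\zeta=\xi$ and $w=1$, or $z_\be<x_\be$ for the largest $\be$ at which they differ. The same argument with suffixes deals with the smallest such $\be$.
\end{proof}

\begin{Lemma}\label{LExists}
For every non-zero finite dimensional $R_\theta$-module $V$ there is $\xi\in\Xi(\theta)$ such that $1_\xi V$ is a non-zero $C_\xi$-module.
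\end{Lemma}

\begin{proof}
The functional $\chi_V$ is non-zero on some PBW monomial. A monomial of type $\zeta$ is a linear combination of products $e_{i_1}\cdots e_{i_n}$ with $\bi\in I^\zeta$. Hence:
\begin{itemize}
\item[$(*)$] every non-zero finite dimensional module over a KLR algebra has a word in $I^\zeta$ for some Kostant partition $\zeta$.
\end{itemize}
We may assume $\theta\neq0$. Choose $\al\in\Psi$ as large as possible, and then $n>0$ as large as possible, such that $W:=1_{n\al,\theta-n\al}V\neq0$. Let $\eta$ be the weight of a prefix of a word of $V$, and apply $(*)$ to the $R_\eta$-module $1_{\eta,\theta-\eta}V$. The first root of the resulting Kostant partition is $\preceq\al$ by the choice of $\al$. So {\em every prefix weight of $V$ is a sum of roots $\preceq\al$.}

Next, $W$ is semicuspidal over $R_{n\al}$. Only suffixes remain to be checked, so suppose $\eta\neq0$ and $1_{n\al-\eta,\eta,\theta-n\al}V\neq0$. Apply $(*)$ to this $R_\eta$-module, and let $m\ga$ be the last block of the resulting Kostant partition of $\eta$. Then $n\al-m\ga$ is a prefix weight of $V$, so $\ga\succeq\al$ by Lemma~\ref{LCone}. Hence $\eta$ is a sum of roots $\succeq\al$.

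By induction on height, the lemma holds for the $R_{\theta-n\al}$-module $W$, with some Kostant partition $\xi'$. If $m\be$ is the first block of $\xi'$, then $n\al+m\be$ is a prefix weight of $V$. If $\be\succeq\al$, Lemma~\ref{LCone} gives $\be=\al$, contrary to the choice of $n$. So $\xi=(\al^n,\xi')$ is a Kostant partition, and it has the required property.
\end{proof}

\subsection{Irreducible modules}
Let $\Pi(\theta)$ be the set of pairs $\pi=(\xi,L_\pi)$, where $\xi\in\Xi(\theta)$ and $L_\pi$ is an irreducible $C_\xi$-module, and put $\rho(\pi):=\xi$. Thus $L_\pi$ is an outer tensor product of irreducible semicuspidal modules. Let $\De_\pi$ be its projective cover over $C_\xi$, and set
\begin{equation}\label{EStand}
\De(\pi):=\Ind_\xi\De_\pi,\qquad\bar\De(\pi):=\Ind_\xi L_\pi .
\end{equation}
We shall see in \S\ref{SSProof1} that this agrees with the notation of Section~\ref{SStrat}.

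\begin{Proposition}\label{PClass}
Let $\pi\in\Pi(\theta)$ and $\xi=\rho(\pi)$.
\begin{enumerate}
\item[{\rm(i)}] $\bar\De(\pi)$ has an irreducible head $L(\pi)$. We have $1_\xi L(\pi)=L_\pi$, and $1_\zeta L(\pi)=0$ unless $\zeta\leq\xi$.
\item[{\rm(ii)}] Up to $\simeq$, each irreducible $R_\theta$-module is $L(\si)$ for exactly one $\si\in\Pi(\theta)$.
\item[{\rm(iii)}] The composition factors $L(\si)$ of $\De(\pi)$ satisfy $\si\leq\pi$, and those of the radical of $\bar\De(\pi)$ satisfy $\si<\pi$.
\item[{\rm(iv)}] Up to $\simeq$, the algebra $C_{n\al}$ has one irreducible module $L(\al^n)$ if $\al$ is real, and $|\Par_n|$ irreducible modules if $\al=\de$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By Lemma~\ref{LShuffle}, $1_\xi\bar\De(\pi)=L_\pi$, which is irreducible and generates $\bar\De(\pi)$. So a submodule is proper if and only if $1_\xi$ annihilates it. Together with Lemma~\ref{LShuffle} and the fact that $1_{\rho(\si)}L(\si)\neq0$, this gives (i), and (iii) once (ii) is known. By (i), the module $L(\pi)$ determines $\xi$ and $L_\pi$. By Lemma~\ref{LExists} and adjunction, every irreducible module is a quotient of a shift of some $\bar\De(\si)$. This proves (ii).

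Theorem~\ref{TKL}(iii) now gives $|\Pi(n\al)|=\dim U_{n\al}$. Every Kostant partition of $n\al$ other than $(\al^n)$ has only blocks of smaller height, so (iv) follows from \eqref{EPBW} by induction.
\end{proof}

By (iv), we may identify $\Pi(\theta)$ with the set of {\em root partitions}, that is, pairs $(\xi,\umu)$ with $\umu\in\Par_{x_\de}$. The way in which $\Par_n$ labels the irreducible $C_{n\de}$-modules plays no role in Theorem 1. For Theorem 2 it is specified in \S\ref{SSSW}.

\section{Stratifying KLR algebras}\label{SMain}

In this section $R:=R_\theta$.

\subsection{The chain of ideals}

\begin{Proposition}\label{PKey}
Let $\xi\in\Xi(\theta)$ and let $Y$ be a projective $C_\xi$-module. Then every non-zero submodule $X$ of $\Ind_\xi Y$ satisfies $1_\xi X\neq0$.
\end{Proposition}

\begin{proof}
As $Y$ embeds in a direct sum of shifts of $C_\xi$, we may assume $Y=C_\xi$. Let $a$ and $b$ be places in different blocks. We claim that left multiplication by $y_a-y_b$ is injective on $C_\xi$. Translation fixes the idempotents $1_\bi$, so it descends to the semicuspidal algebras. Applying it in the block of $a$ alone, we get a homomorphism $t_z:C_\xi\to C_\xi[z]$ which specializes to the identity at $z=0$. If $(y_a-y_b)c=0$, then
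$$
(z+y_a-y_b)\,t_z(c)=0 .
$$
The first factor is monic in $z$, so $t_z(c)=0$, and therefore $c=0$.

On each $1_\bi C_\xi$, the element $g$ of Lemma~\ref{LR} acts as a product of such differences, up to sign. So $g$ acts injectively, and by that lemma
$$
\Rm:\Ind_\xi C_\xi=C_{x_1\be_1}\circ\dots\circ C_{x_r\be_r}\longrightarrow C_{x_r\be_r}\circ\dots\circ C_{x_1\be_1}
$$
is injective. Now apply Lemma~\ref{LSoc} to $\Rm(X)$.
\end{proof}

List the elements of $\Xi(\theta)$ as $\xi_1,\dots,\xi_N$ in any way such that $\xi_b>\xi_a$ implies $b<a$, and define the ideals
$$
J_a:=\sum_{b\leq a}R1_{\xi_b}R\qquad(0\leq a\leq N).
$$
We have $J_N=R$, since no irreducible module is annihilated by $J_N$.

\begin{Theorem}\label{TChain}
For $\xi=\xi_a$, multiplication induces an isomorphism of bimodules
$$
R1_\xi\otimes_{R_\xi}C_\xi\otimes_{R_\xi}1_\xi R\ \stackrel{\sim}{\longrightarrow}\ J_a/J_{a-1}.
$$
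\end{Theorem}

\begin{proof}
Put $A:=R/J_{a-1}$ and $Y:=C_\xi\otimes_{R_\xi}1_\xi R$. Then $Y$ is a finitely generated projective left $C_\xi$-module. Both $Y$ and $1_\xi A$ are quotients of $1_\xi R$, and we first show that they are the same quotient.

Let $\bi\in I^\xi$ with $1_\bi A\neq0$. Then $\bi$ is a word of some irreducible $A$-module $L(\pi)$. By Proposition~\ref{PClass}(i), $\rho(\pi)\geq\xi$ and $\rho(\pi)\notin\{\xi_1,\dots,\xi_{a-1}\}$. So $\rho(\pi)=\xi$, and $\bi$ is a word of $L_\pi$. Hence $1_\xi A$ is a left $C_\xi$-module, and so is a quotient of $Y$. Conversely, Lemma~\ref{LShuffle} for right modules gives $Y1_{\xi_b}=0$ for $b<a$. Hence $YJ_{a-1}=0$, and $Y$ is a quotient of $1_\xi A$.

We thus have a multiplication map $\mu:\Ind_\xi Y=\Ind_\xi1_\xi A\to A$, with image $J_a/J_{a-1}$. By Lemma~\ref{LShuffle}, $1_\xi\Ind_\xi Y=1_\xi A$, and $\mu$ is the identity there. So $1_\xi\ker\mu=0$, and $\ker\mu=0$ by Proposition~\ref{PKey}.
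\end{proof}

\subsection{Proof of Theorem 1}\label{SSProof1}
Fix $\pi\in\Pi(\theta)$, and put $\xi=\rho(\pi)$ and $P=P(\pi)$. Choose the list so that $\xi=\xi_a$ and $\xi_1,\dots,\xi_{a-1}$ are exactly the Kostant partitions $>\xi$. Tensoring Theorem~\ref{TChain} with the projective module $P$, we get, for $\zeta=\xi_b$,
$$
J_bP/J_{b-1}P\cong\Ind_\zeta(C_\zeta\otimes_{R_\zeta}1_\zeta P).
$$
The module in parentheses is finitely generated and projective over $C_\zeta$. So this layer is a finite direct sum of shifts of modules $\De(\si)$ with $\rho(\si)=\zeta$.

By Proposition~\ref{PClass}(i), we have $J_aP=P\neq J_{a-1}P$. The layer $P/J_{a-1}P$ has irreducible head $L(\pi)$, and each $\De(\si)$ maps onto $L(\si)$, so $P/J_{a-1}P\cong\De(\pi)$. Its composition factors satisfy $\si\leq\pi$, and any module with this property is annihilated by $J_{a-1}$. Therefore $\De(\pi)$ is the standard module of Section~\ref{SStrat}, and $K(\pi)=J_{a-1}P$. The submodules $J_bP$, $b<a$, yield {\tt (Filt)}.

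Let $X\neq0$ be a quotient of $P$ whose radical has only composition factors $L(\si)$ with $\si<\pi$. Then $X$ is a quotient of $\De(\pi)$ and $1_\xi X\cong L_\pi$, so $X$ is a quotient of $\bar\De(\pi)$ by adjunction. In view of Proposition~\ref{PClass}(iii), $\bar\De(\pi)$ is the proper standard module.

Finally, $\De(\xi)=\Ind_\xi G$, where $G:=\bigoplus_{\rho(\si)=\xi}\De_\si$ is a projective generator for $C_\xi$. Adjunction and Lemma~\ref{LShuffle} give $B_\xi\cong\End_{C_\xi}(G)^\op$. By Morita theory $G$ is finitely generated and projective over $B_\xi$, and by \eqref{EInd} so is $\De(\xi)$. This is {\tt (Flat)}. \qed

\section{Reduction modulo $p$}\label{SRed}

Let $p$ be a prime, $\cO=\Z_p$, $K=\Q_p$ and $F=\mathbb F_p$. Subscripts indicate the ground ring. An {\em $\cO$-form} of an $R_{\theta,K}$-module $V_K$ is an $R_{\theta,\cO}$-module $V_\cO$, with graded components free of finite rank, such that $V_\cO\otimes K\cong V_K$. The module $V_\cO\otimes F$ is then a {\em reduction modulo $p$} of $V_K$. Forms exist, and reduction preserves formal characters. By \eqref{EInd}, it also commutes with induction.

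\subsection{Semicuspidal algebras and real roots}

\begin{Lemma}\label{LFree}
For all $\al\in\Psi$ and $n>0$, the algebra $C_{n\al,\Z}$ is free over $\Z$, and $C_{n\al,\Z}\otimes S\cong C_{n\al,S}$ for every commutative ring $S$.
\end{Lemma}

\begin{proof}
The second statement is clear from the presentation. Over a field, Theorem~\ref{TChain} and \eqref{EInd} give
$$
\DIM1_\bi R_{n\al}1_\bj=\sum_{\xi\in\Xi(n\al)}\ \sum_{u,w}q^{\deg(1_\bi\psi_u)+\deg(1_\bj\psi_w)}\DIM1_{u^{-1}\bi}C_\xi1_{w^{-1}\bj},
$$
where $u,w$ run over the shuffles for $\xi$. The left side does not depend on the field, and the term $\xi=(\al^n)$ is $\DIM1_\bi C_{n\al}1_\bj$. By induction on height, this term does not depend on the field either. So each graded component of $C_{n\al,\Z}$ is a finitely generated abelian group without torsion.
\end{proof}

\begin{Lemma}\label{LReal}
If $\al$ is real, every reduction of $L(\al^n)_K$ is isomorphic to $L(\al^n)_F$.
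\end{Lemma}

\begin{proof}
A reduction is semicuspidal, so $\chi_{L(\al^n)_K}=m\chi_{L(\al^n)_F}$, where $m$ is its length. By Theorem~\ref{TKL}(iii), both functionals are members of bases of the same lattice. Hence $m=1$.
\end{proof}

\subsection{Minuscule modules}
By convexity, real roots $\be$ and $\be+\de$ lie on the same side of $\de$, and two real roots with imaginary sum lie on opposite sides. So $\{\bar\be\mid\be\succ\de\}$ contains exactly one element of each pair of opposite roots in $\Phi'$. It is closed under those sums which lie in $\Phi'$, so it is a positive system. Let $\ga_1,\dots,\ga_l$ be its base, and let $\ga_i^\pm\in\Phi_+$ be the root of least height with image $\pm\ga_i$. Then $\ga_i^+\succ\de\succ\ga_i^-$ and $\ga_i^++\ga_i^-=\de$. Put
$$
f_i:=1_{\ga_i^-,\ga_i^+},\qquad N_i:=L(\ga_i^-)\boxtimes L(\ga_i^+).
$$

\begin{Lemma}\label{LMin}
The irreducible $C_\de$-modules can be labeled $L_{\de,1},\dots,L_{\de,l}$ so that $f_iL_{\de,i}\cong N_i$ and $f_jL_{\de,i}=0$ for $j\neq i$. Every reduction of $L_{\de,i,K}$ is isomorphic to $L_{\de,i,F}$.
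\end{Lemma}

\begin{proof}
We first check that $f_i(L(\ga_i^-)\circ L(\ga_i^+))=N_i$; compare \cite[\S3.2]{KM}. A contributing shuffle exchanges a suffix of the first word with a prefix of the second, both of some weight $\eta$. Then $\ga_i^--\eta$ is a sum of roots $\prec\de$, and $\ga_i^+-\eta$ is a sum of roots $\succ\de$. Projecting and subtracting expresses $2\ga_i$ as a sum of elements of our positive system, and all of them must equal $\ga_i$. So, for at least one choice of sign, $\ga_i^\pm-\eta$ has a summand in $\ga_i^\pm+\Z_{\geq0}\de$. This forces $\eta=0$, as required. As in Proposition~\ref{PClass}(i), it follows that $L(\ga_i^-)\circ L(\ga_i^+)$ has an irreducible head $L_{\de,i}$, with $f_iL_{\de,i}=N_i$.

Now let $L$ be an irreducible $C_\de$-module. By Lemma~\ref{LCone}, a Kostant partition $\zeta\neq(\de)$ of $\de$ begins with a root $\succ\de$, and hence $1_\zeta L=0$. So $\chi_L$ vanishes on the PBW monomials of these types, and is therefore non-zero on $\g_\de$. This space is spanned by the commutators $[x_i^-,x_i^+]$ with $x_i^\pm\in\g_{\ga_i^\pm}$, and $\chi_L(x_i^+x_i^-)=0$. Hence $f_iL\neq0$ for some $i$.

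We claim that $L\simeq L_{\de,i}$ for {\em every} such $i$. Let $L(\pi)\boxtimes L(\si)$ be an irreducible submodule of $f_iL$, up to shift. The first block of $\rho(\pi)$ is the weight of a proper prefix of a word of $L$. By Lemma~\ref{LCone}, its root is $\prec\de$, and hence so are all roots of $\rho(\pi)$. Their images add up to $-\ga_i$, so $\rho(\pi)=(\ga_i^-)$. In the same way $\rho(\si)=(\ga_i^+)$, and the claim follows by adjunction.

There are $l$ irreducible $C_\de$-modules by Proposition~\ref{PClass}(iv). So they are exactly $L_{\de,1},\dots,L_{\de,l}$, these are pairwise distinct, and $f_jL_{\de,i}=0$ for $j\neq i$ by the claim. A reduction $X$ of $L_{\de,i,K}$ is semicuspidal, is annihilated by $f_j$ for $j\neq i$, and has $\dim f_iX=\dim N_{i,F}$ by Lemma~\ref{LReal}. So its only composition factor is $L_{\de,i,F}$, occurring once.
\end{proof}

\subsection{Imaginary Schur-Weyl duality}\label{SSSW}
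Put $V:=\bigoplus_{i=1}^lL_{\de,i}$ and $M:=V^{\circ n}$. Shuffles of admissible words are admissible, so $M$ is semicuspidal. Choosing $\cO$-forms of the $L_{\de,i,K}$, we get forms $V_\cO$ and $M_\cO$, which reduce to $V_F$ and $M_F$ by Lemma~\ref{LMin}.

By Lemma~\ref{LCone}, a shuffle of $n$ admissible words of weight $\de$ lies in $I^{\de,\dots,\de}$ only if it permutes them as whole blocks. Writing $\hat w$ for the permutation of blocks given by $w\in\Si_n$, we get
\begin{equation}\label{ERes}
1_{\de,\dots,\de}M=\bigoplus_{w\in\Si_n}\psi_{\hat w}\otimes V^{\boxtimes n}.
\end{equation}
Ordering the summands by length gives a filtration of this $R_{\de,\dots,\de}$-module with $n!$ subquotients isomorphic to $V^{\boxtimes n}$. There are no degree shifts, because $(\de,\de)=0$. Since $\End_{R_\de}(V)=k^l$, adjunction shows that
\begin{equation}\label{EBound}
\End_{R_{n\de}}(M)\ \text{lies in degree $0$ and has dimension at most $l^nn!$.}
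\end{equation}

\begin{Proposition}\label{PSW}
The algebra $\End_{R_{n\de}}(M)$ is isomorphic to $A_n:=(k^l)^{\otimes n}\rtimes\Si_n$. The actions of $A_n$ on $M_K$ and $M_F$ come from one action on $M_\cO$.
\end{Proposition}

\begin{proof}
Write $\de=\sum d_i\al_i$ and put $m:=\sum d_i^2$. As $(\de,\de)=0$, we also have $m=-\sum_{i<j}c_{ij}d_id_j$. Extend scalars to $k[z,z']$, with $z,z'$ of degree $2$, and let $V_z$, $V_{z'}$ be the twists of $V$ by the translations by $z$, $z'$. Lemma~\ref{LR} gives a homomorphism
$$
\Rm_{z,z'}:V_z\circ V_{z'}\to V_{z'}\circ V_z
$$
of degree $2m-(\de,\de)=2m$. Translating all the $y_a$ together fixes every $\psi_r$ and $\varphi_r$. So, with respect to the decompositions \eqref{EInd}, $\Rm_{z,z'}$ is a polynomial in $z-z'$. If $(z-z')^s$ is the lowest power occurring, its coefficient is a non-zero endomorphism of $V\circ V$ of degree $2m-2s$, and $s=m$ by \eqref{EBound}. Thus $\Rm_{z,z'}$ is divisible by $(z-z')^m$. Let $\tau\in\End_{R_{2\de}}(V\circ V)$ be the coefficient of $(z-z')^m$. It is defined over $\cO$, because $\Rm_{z,z'}$ is.

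By Lemma~\ref{LR}, $\Rm_{z',z}\Rm_{z,z'}$ is a polynomial in $z-z'$ with leading term
$$
\prod_{i\neq j}Q_{ij}(z,z')^{d_id_j}=(z-z')^m(z'-z)^m .
$$
Being divisible by $(z-z')^{2m}$, it equals this term. Hence $\tau^2=1$. Similarly, modulo shorter terms, $\varphi_{\hat s_1}1_\bi$ is $\psi_{\hat s_1}1_\bi$ times a product of $m$ differences $y_a-y_b$ with $a,b$ in different blocks. On $V_{z'}\boxtimes V_z$ this product has leading term $(z'-z)^m$. So
\begin{equation}\label{ETau}
\tau(u\otimes v)=(-1)^m\psi_{\hat s_1}\otimes(v\otimes u)+\text{shorter terms}.
\end{equation}

Let $\tau_r$ be the endomorphism of $M$ given by $\tau$ on the factors $r$ and $r+1$. Distant $\tau_r$ commute. The braid relation follows from the Yang-Baxter equation on $V_{z_1}\circ V_{z_2}\circ V_{z_3}$, on dividing by $\prod_{a<b}(z_a-z_b)^m$ and setting all $z_a=0$. By naturality of $\Rm$, the $\tau_r$ permute the tensor factors of $\End(V^{\boxtimes n})=(k^l)^{\otimes n}$. We obtain a homomorphism $A_n\to\End_{R_{n\de}}(M)$.

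By \eqref{ETau}, the image of $w\in\Si_n$ maps $1\otimes V^{\boxtimes n}$ isomorphically onto the summand of \eqref{ERes} indexed by $w^{-1}$, modulo shorter terms. So the homomorphism is injective, and by \eqref{EBound} it is an isomorphism.
\end{proof}

Suppose now that $p=0$ or $p>n$. The algebra $A_n$ is Morita equivalent to the product of the group algebras of $\Si_{m_1}\times\dots\times\Si_{m_l}$ over all compositions $(m_1,\dots,m_l)$ of $n$. So it is split semisimple, and we have representatives $\eps_\umu$, $\umu\in\Par_n$, of the classes of primitive idempotents. Explicitly, for $\umu=(\mu^{(1)},\dots,\mu^{(l)})$ with $|\mu^{(i)}|=m_i$, we take the projection onto $L_{\de,1}^{\circ m_1}\circ\dots\circ L_{\de,l}^{\circ m_l}$ multiplied by the Young idempotents of the $\mu^{(i)}$. These elements have coefficients in $\Z[1/n!]$. Put $L(\umu):=\eps_\umu M$.

\begin{Corollary}\label{CIm}
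If $p=0$ or $p>n$, the modules $L(\umu)$, $\umu\in\Par_n$, are the irreducible $C_{n\de}$-modules, each listed once. For $p>n$, the module $L(\umu)_F$ is a reduction of $L(\umu)_K$.
\end{Corollary}

\begin{proof}
Let $X$ be a non-zero submodule of $L(\umu)$. By Lemma~\ref{LSoc}, $1_{\de,\dots,\de}X\neq0$. By \eqref{ERes}, an irreducible submodule of $1_{\de,\dots,\de}X$ is isomorphic to a summand of $V^{\boxtimes n}$, so adjunction gives a non-zero map $f:M\to X$. This $f$ belongs to the minimal right ideal $\eps_\umu A_n$. Hence $\eps_\umu\in fA_n$, and $L(\umu)\subseteq fM\subseteq X$. So $L(\umu)$ is irreducible. It is normalized as in Theorem~\ref{TKL}(ii), because \eqref{ERes} involves no shifts.

For $\ula\neq\umu$ we have $\Hom(L(\ula),L(\umu))=\eps_\umu A_n\eps_\ula=0$, and the list is complete by Proposition~\ref{PClass}(iv). Finally, $\eps_\umu M_\cO$ is a form of $L(\umu)_K$ which reduces to $L(\umu)_F$.
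\end{proof}

\begin{Remark}
The labeling in \cite{KM} is obtained in the same way, with $\tau$ possibly replaced by $-\tau$ on $L_{\de,i}\circ L_{\de,i}$. The sign is fixed there by requiring $\Si_n$ to act trivially on $1_{n\ga_i^-,n\ga_i^+}L_{\de,i}^{\circ n}$. Since $\tau$ is defined over $\cO$, this gives the same sign over $K$ and $F$. So Theorem 2 holds for either labeling.
\end{Remark}

\subsection{Proof of Theorem 2}
Let $\pi\in\Pi(\theta)$ and $\xi=\rho(\pi)$. Every coefficient of $\de$ is positive, so $x_\de\leq\min_i n_i<p$. By Lemma~\ref{LReal} and Corollary~\ref{CIm}, each $L_{\si,K}$ with $\rho(\si)=\xi$ has a form $L_{\si,\cO}$ which reduces to $L_{\si,F}$. Inducing $L_{\pi,\cO}$ gives the statement for $\bar\De(\pi)$.

Write $\De_{\pi,F}\cong q^dC_{\xi,F}\,e$ for an idempotent $e$ of degree $0$. The degree $0$ part of $C_{\xi,\cO}$ is a finite algebra over the complete ring $\cO$, so $e$ lifts to an idempotent $\tilde e$ in it. The module $T:=q^dC_{\xi,\cO}\,\tilde e$ is free over $\cO$ by Lemma~\ref{LFree}, and $T\otimes F\cong\De_{\pi,F}$. The $C_{\xi,K}$-module $T\otimes K$ is projective, and for $\rho(\si)=\xi$ we have
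$$
\DIM\Hom(T\otimes K,L_{\si,K})=q^{-d}\operatorname{rank}_q\tilde eL_{\si,\cO}=\DIM\Hom(\De_{\pi,F},L_{\si,F})=\de_{\pi,\si}.
$$
Hence $T\otimes K\cong\De_{\pi,K}$. So $\Ind_\xi T$ is a form of $\De(\pi)_K$ which reduces to $\De(\pi)_F$. \qed

\end{document}
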